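\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}}
\newcommand{\RS}{\boldsymbol{\mathfrak{R}}}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Szeg\H{o}-type asymptotics of Frobenius--Pad\'e approximants]{A scalar proof of Szeg\H{o}-type asymptotics for ray sequences of Frobenius--Pad\'e approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aptekarev, Bogolubsky, and Yattselev found the strong asymptotics of Frobenius--Pad\'e approximants to a Cauchy transform along ray sequences, for measures with complex holomorphic densities on two disjoint real intervals. Their proof is a steepest descent analysis of a $3\times3$ Riemann--Hilbert problem with a Painlev\'e~XXXIV local model. We give a scalar proof of the full theorem. Although the measures are complex, one contour integral yields an a priori $L^2$ bound for the denominators. The asymptotics then follow from the theorems of Montel and Liouville. No local model is needed, and the same argument covers a hard edge, a soft edge, and the transition between them.
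\end{abstract}

\maketitle

\section{Introduction}

A series in polynomials orthogonal on an interval typically represents a holomorphic function only within the largest ellipse free of singularities. One can reach beyond this ellipse by building rational functions from the coefficients of the series. The construction studied here requires only the solution of a linear system.

Let $\mu$ be a complex measure on an interval $\Delta_\mu\subset\R$ that has a full orthonormal system, that is, polynomials $p_i$ with $\deg p_i=i$ and $\int p_ip_j\,\dd\mu=\delta_{ij}$.

\begin{definition}
A rational function $P_{m,n}/Q_{m,n}$ with $\deg P_{m,n}\le m$ and $\deg Q_{m,n}\le n$ is a Frobenius--Pad\'e approximant of type $(m,n)$ to $f\in L^1(\mu)$ if $Q_{m,n}f-P_{m,n}$ is orthogonal to $p_0,\dots,p_{m+n}$. Equivalently,
\begin{equation}\label{def}
\int x^i\,(Q_{m,n}f-P_{m,n})(x)\,\dd\mu(x)=0,\qquad 0\le i\le m+n.
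\end{equation}
\end{definition}

These $m+n+1$ homogeneous equations in $m+n+2$ unknowns always have a non-zero solution. We take $f$ to be the Cauchy transform
\[
\widehat\sigma(z):=\int\frac{\dd\sigma(t)}{t-z}
\]
of a complex measure $\sigma$ on an interval $\Delta_\sigma\subset\R\setminus\Delta_\mu$, and we put $R_{m,n}:=Q_{m,n}\widehat\sigma-P_{m,n}$.

For positive measures and type $(n-1,n)$, convergence and weak asymptotics are due to Gonchar, Rakhmanov, and Suetin \cite{GRSu}. Bogolyubskii \cite{Bo} derived the strong asymptotics in that case from Aptekarev's theorem on Nikishin systems \cite{Ap}. Complex measures and all rays $n/(n+m)\to c\in(0,1/2]$ with $n-1\le m$ were treated by Aptekarev, Bogolubsky, and Yattselev \cite{ABY}. The purpose of this paper is to give a simpler proof of their theorem.

The answer is expressed through a vector equilibrium problem. Write $V^\tau(z):=-\int\log|z-t|\,\dd\tau(t)$ and $I(\tau,\lambda):=\int V^\tau\dd\lambda$. The following fact is classical; see \cite[Chapter~5, \S4]{NS} and \cite{GRSo}.

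\begin{proposition}\label{prop:eq}
Let $c\in(0,1/2]$. Among the pairs of positive measures $\tau_\mu$ on $\Delta_\mu$ and $\tau_\sigma$ on $\Delta_\sigma$, of masses $1$ and $c$ respectively, exactly one pair $(\tau_{\mu,c},\tau_{\sigma,c})$ minimizes
\[
J(\tau_\mu,\tau_\sigma):=I(\tau_\mu,\tau_\mu)+I(\tau_\sigma,\tau_\sigma)-I(\tau_\mu,\tau_\sigma).
\]
It is characterized by the existence of constants $\ell_{\mu,c}$, $\ell_{\sigma,c}$ for which the functions
\[
U_{\mu,c}:=2V^{\tau_{\mu,c}}-V^{\tau_{\sigma,c}}-3\ell_{\mu,c},\qquad
U_{\sigma,c}:=2V^{\tau_{\sigma,c}}-V^{\tau_{\mu,c}}-3\ell_{\sigma,c}
\]
satisfy
\begin{equation}\label{eq}
U_{\nu,c}\ge0\ \text{ on }\Delta_\nu,\qquad U_{\nu,c}=0\ \text{ on }\supp\tau_{\nu,c},\qquad \nu\in\{\mu,\sigma\}.
\end{equation}
\end{proposition}

Denote the endpoints of $\Delta_\nu$ by $a_\nu$ and $b_\nu$, where $a_\nu$ is the one closer to the other interval. The support of $\tau_{\mu,c}$ is $\Delta_\mu$, and the support of $\tau_{\sigma,c}$ is an interval $\Delta_{\sigma,c}$ with endpoints $a_\sigma$ and $b_{\sigma,c}$; see Lemma~\ref{lem:h}. Set
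\[
D_{\sigma,c}^+:=\{z:U_{\sigma,c}(z)<0\},\qquad D_{\sigma,c}^-:=\{z:U_{\sigma,c}(z)>0\}.
\]

The main difficulty occurs when $b_{\sigma,c}\in\partial D_{\sigma,c}^-$. This point is then either a soft edge inside $\Delta_\sigma$ or a soft edge that meets the hard edge $b_\sigma$. In \cite{ABY} it is handled by a local parametrix from \cite{Ya}, which requires the solvability and the uniform asymptotics of a model problem associated with the Painlev\'e~XXXIV equation. Later work on related systems uses fixed point theorems and orthogonal polynomials with varying weights \cite{GL,ADY}. It allows Szeg\H{o} weights, but it concerns positive measures. The proof below uses only Proposition~\ref{prop:eq} and textbook complex analysis and potential theory.

\section{Main Results}

We keep the notation of \cite{ABY}. The Riemann surface $\RS_c$ has three sheets $\RS_c^{(0)}$, $\RS_c^{(1)}$, $\RS_c^{(2)}$, each a copy of $\overline\CP$. Sheets $0$ and $1$ are glued crosswise along $\Delta_{\sigma,c}$, and sheets $1$ and $2$ along $\Delta_\mu$. This surface has genus $0$, and the two cuts give rise to disjoint analytic Jordan curves $\boldsymbol\Delta_{\sigma,c}$ and $\boldsymbol\Delta_\mu$ on it. We write $\z$ for a point over $z$, $z^{(k)}$ for the point over $z$ on sheet $k$, and $F^{(k)}(z):=F(z^{(k)})$. The superscripts $\pm$ denote traces on $\R$ from above and from below, and $\Delta^\circ$ is the interior of an interval $\Delta$.

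Let $\Phi_{m,n}$ be a rational function on $\RS_{n/(n+m)}$ with divisor $(n+m)\infty^{(2)}-n\infty^{(0)}-m\infty^{(1)}$. The product of its three branches is a bounded entire function, so we can normalize it by
\begin{equation}\label{prod}
\Phi_{m,n}^{(0)}\Phi_{m,n}^{(1)}\Phi_{m,n}^{(2)}\equiv1.
\end{equation}

Let $w_\nu(z):=\sqrt{(z-a_\nu)(z-b_\nu)}$ be holomorphic off $\Delta_\nu$, with $w_\nu(z)/z\to1$ at infinity, and let $w_{\sigma,c}$ be the analogous function for $\Delta_{\sigma,c}$. The measures under consideration are
\begin{equation}\label{measures}
\dd\nu(x)=\frac{\rho_\nu(x)}{2\pi\ic}\,\frac{\dd x}{w_\nu^+(x)},\qquad \nu\in\{\mu,\sigma\},
\end{equation}
with $\rho_\nu$ holomorphic and zero-free near $\Delta_\nu$. Their Szeg\H{o} function is described next. Its existence is known \cite{ABY,Ya}, and we include a short construction in Section~\ref{ssec:S}.

\begin{proposition}\label{prop:S}
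Up to a cube root of unity, there is exactly one function $S_c$ with the following properties. It is holomorphic on $\RS_c\setminus(\boldsymbol\Delta_\mu\cup\boldsymbol\Delta_{\sigma,c})$ and $S_c^{(0)}S_c^{(1)}S_c^{(2)}\equiv1$. Away from the branch points it has continuous traces, and
\begin{equation}\label{Sjump}
S_c^{(1)\pm}=
\begin{cases}
S_c^{(0)\mp}\,\rho_\sigma w_{\sigma,c}^+/w_\sigma^+ & \text{on }\Delta_{\sigma,c}^\circ,\\[2pt]
S_c^{(2)\mp}\,w_{\sigma,c}/\rho_\mu & \text{on }\Delta_\mu^\circ.
\end{cases}
\end{equation}
Near each branch point $|S_c|\asymp1$, with one exception: if $b_{\sigma,c}\ne b_\sigma$, then $|S_c^{(1)}(z)|\asymp|S_c^{(0)}(z)|^{-1}\asymp|z-b_{\sigma,c}|^{1/4}$ near $b_{\sigma,c}$.
\end{proposition}

\begin{theorem}[\cite{ABY}]\label{thm}
Let $\mu$ and $\sigma$ be given by \eqref{measures}, and let $\mu$ have a full orthonormal system. Suppose that $n-1\le m$ and $n/(n+m)\to c>0$ as $n\to\infty$. Then, for all large $n$, the approximant of type $(m,n)$ to $\widehat\sigma$ is unique and $\deg Q_{m,n}=n$.

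Put $\Psi^{(k)}:=\Phi_{m+1,n}^{(k)}S_c^{(k)}$ and normalize $Q_{m,n}$ by $(Q_{m,n}/\Psi^{(0)})(\infty)=1$. For every closed set $K\subset\overline\CP\setminus\Delta_\sigma$,
\begin{equation}\label{as1}
\begin{cases}
Q_{m,n}=[1+o(1)]\Psi^{(0)} & \text{on }K,\\[2pt]
Q_{m,n}=[1+o(1)]\Psi^{(0)+}+[1+o(1)]\Psi^{(0)-} & \text{on }\Delta_{\sigma,c}^\circ.
\end{cases}
\end{equation}
For every closed set $K\subset\overline\CP\setminus(\Delta_\sigma\cup\Delta_\mu)$,
\begin{equation}\label{as2}
\begin{cases}
w_{\sigma,c}R_{m,n}=[1+o(1)]\Psi^{(1)} & \text{on }K,\\[2pt]
w_{\sigma,c}^\pm R_{m,n}^\pm=[1+o(1)]\Psi^{(1)\pm} & \text{on }\Delta_{\sigma,c}^\circ,\\[2pt]
w_{\sigma,c}R_{m,n}=[1+o(1)]\Psi^{(1)+}+[1+o(1)]\Psi^{(1)-} & \text{on }\Delta_\mu^\circ.
\end{cases}
\end{equation}
The terms $o(1)$ are uniform on $K$ and on $\Delta_\mu$, and locally uniform on $\Delta_{\sigma,c}^\circ$. If $\Delta_{\sigma,c}\cap\partial D_{\sigma,c}^-=\varnothing$, then $\Delta_{\sigma,c}=\Delta_\sigma$ and these terms are $\mathcal O(e^{-\delta n})$ for some $\delta>0$, uniformly on $K$, $\Delta_\mu$, and $\Delta_\sigma$.
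\end{theorem}

\begin{remark}
The constant $\delta$ depends on $\mu$, $\sigma$, $c$, and, in the formulas on $K$, also on $K$. The same is true in \cite{ABY}, where the contours are chosen to suit $K$.
\end{remark}

\begin{remark}
The plan of the proof is as follows. We divide $Q_{m,n}$, $R_{m,n}$, and the Cauchy transform of $R_{m,n}\,\dd\mu$ by their expected asymptotics, and regard the quotients as one function on $\RS_c$. We scale this function to have maximum modulus $1$ on two fixed contours around $\Delta_\mu$ and $\Delta_\sigma$. The key step is to integrate
\[
\overline{Q_{m,n}(\bar z)}\,R_{m,n}(z)\,\Phi_{m+1,n}^{(2)}(z)/\rho_\sigma(z)
\]
over the second contour. The factor $1/\rho_\sigma$ cancels the complex density, so the result is a weighted $L^2$ norm of $Q_{m,n}$. By \eqref{prod}, the integrand is bounded. The resulting estimate controls the quotients inside the contour and forces each of their limits to be holomorphic on all of $\RS_c$, hence constant.
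\end{remark}

\begin{remark}
Several ingredients have a history. Scalar boundary value problems on a Riemann surface were brought into this subject by Nuttall \cite{Nu84,Nu90}, and Section~\ref{ssec:rate} is a version of his method; see also \cite{AVA}. Pairing a solution with its Schwarz reflection is the device behind vanishing lemmas \cite{Zh}, used here in a quantitative form. Piorkowski \cite{Pi} showed, for matrix problems and fixed weights on $[-1,1]$, that an a priori estimate can replace local parametrices. The function $T$ of Lemma~\ref{lem:T} plays the role of the polynomials that Totik \cite{To} obtains by discretizing a potential.
\end{remark}

\section{Proofs}

The substitution $z\mapsto-z$ preserves all the statements, so we assume that $b_\mu<a_\mu<a_\sigma<b_\sigma$. We abbreviate $a_\sigma$, $b_{\sigma,c}$, $\Delta_{\sigma,c}$, $w_{\sigma,c}$ to $a$, $b_c$, $\Delta_c$, $w_c$. We also put
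\[
N:=n+m+1,\qquad c_n:=n/N,\qquad \Phi:=\Phi_{m+1,n},\qquad S:=S_c.
\]
Thus $c_n\le1/2$ and $c_n\to c$. The symbols $b_n$, $\Delta_n$, $w_n$ stand for $b_{c_n}$, $\Delta_{c_n}$, $w_{c_n}$.

Fix ellipses $\Gamma_\nu$ with foci $a_\nu$, $b_\nu$ and interiors $\Omega_\nu$, so thin that $\overline\Omega_\mu\cap\overline\Omega_\sigma=\varnothing$ and $\rho_\nu$ is holomorphic and zero-free on $\overline\Omega_\nu$. The index $n$ is always large. The constants implied by $\lesssim$ and $\asymp$, and the positive constants denoted by $\delta$, depend neither on $n$ nor on the variable point.

\subsection{The equilibrium problem and the functions $\Phi_{m,n}$}

Let $g_\Delta(z,t)$ be the Green function of $\overline\CP\setminus\Delta$. By \eqref{eq}, each potential $V^{\tau_{\nu,c}}$ is continuous on the support of its measure. It is therefore continuous in $\CP$ \cite[Theorem~3.1.3]{Ra}. Off the supports, set
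\[
h_c(z):=2\partial_zU_{\sigma,c}(z)=\int\frac{\dd(\tau_{\mu,c}-2\tau_{\sigma,c})(t)}{z-t}.
\]

\begin{lemma}\label{lem:h}
Let $c\in(0,1/2]$.
\begin{itemize}
\item[(i)] We have $\supp\tau_{\mu,c}=\Delta_\mu$, $U_{\mu,c}\le-g_{\Delta_\mu}(\cdot,\infty)$, and $\supp\tau_{\sigma,c}=[a,b_c]$ with $b_c>a$.
\item[(ii)] For some $\kappa_c\ge0$,
\begin{equation}\label{h}
h_c(z)=-\frac{\kappa_c}{w_c(z)}+\frac{z-b_c}{w_c(z)}\int\sqrt{\frac{a-t}{b_c-t}}\;\frac{\dd\tau_{\mu,c}(t)}{z-t}.
\end{equation}
If $\kappa_c>0$, then $b_c=b_\sigma$. If $\kappa_c=0$, then $U_{\sigma,c}>0$ on $(b_c,\infty)$.
\item[(iii)] If $c_n\to c$, then $b_n\to b_c$, $\kappa_{c_n}\to\kappa_c$, and $U_{\sigma,c_n}\to U_{\sigma,c}$ uniformly on $\overline\Omega_\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $U_{\mu,c}$ vanishes on $\supp\tau_{\mu,c}$, is subharmonic off this set, and behaves like $(c-2)\log|z|$ at infinity. It is therefore negative off the support, which must be $\Delta_\mu$ by \eqref{eq}. The maximum principle for $U_{\mu,c}+g_{\Delta_\mu}(\cdot,\infty)$ gives the stated inequality.

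Between $a_\mu$ and $\supp\tau_{\sigma,c}$ we have $U_{\sigma,c}'=h_c>0$. In a gap of this support, $(x-a_\mu)h_c(x)$ is strictly increasing, because $(x-a_\mu)/(x-t)$ is non-decreasing in $x$ for $t\le a_\mu$ and decreasing for $t>a_\mu$. In both situations $U_{\sigma,c}<0$. By \eqref{eq}, the support contains $a$ and has no gaps. It is not a single point, since the potential is finite.

(ii) We have
\begin{equation}\label{green}
U_{\sigma,c}(z)=(1-2c)\,g_{\Delta_c}(z,\infty)-\int g_{\Delta_c}(z,t)\,\dd\tau_{\mu,c}(t),
\end{equation}
because the difference of the two sides is bounded and harmonic off $\Delta_c$ and vanishes on $\Delta_c$. Recall that $2\partial_zg_{\Delta_c}(z,\infty)=1/w_c(z)$ and $2\partial_zg_{\Delta_c}(z,t)=|w_c(t)|/\big((z-t)w_c(z)\big)$ for $t<a$. Hence
\begin{equation}\label{wh}
w_c(z)h_c(z)=1-2c-\int\frac{|w_c(t)|}{z-t}\,\dd\tau_{\mu,c}(t).
\end{equation}
Denoting the value of the right-hand side at $b_c$ by $-\kappa_c$, we get \eqref{h}. By its definition, $h_c(x)$ is bounded above as $x\downarrow b_c$, so $\kappa_c\ge0$. If $\kappa_c=0$, then $h_c>0$ on $(b_c,\infty)$. If $\kappa_c>0$, then $h_c$, and hence $U_{\sigma,c}$, is negative just to the right of $b_c$. By \eqref{eq}, this forces $b_c=b_\sigma$.

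(iii) We first use the standard argument found also in \cite{ABY}. The functional $J$ is weak$^*$ lower semicontinuous, and
\[
J(\tau_{\mu,c_n},\tau_{\sigma,c_n})\le J\big(\tau_{\mu,c},(c_n/c)\tau_{\sigma,c}\big)\to J(\tau_{\mu,c},\tau_{\sigma,c}).
\]
Since the minimizer is unique, $\tau_{\nu,c_n}\to\tau_{\nu,c}$ weak$^*$. In particular, $h_{c_n}\to h_c$ in the upper half-plane.

Let $b_*$ be a limit point of $b_n$. By \eqref{wh} and its limit along a subsequence, both $w_ch_c$ and $\sqrt{(z-a)(z-b_*)}\,h_c$ continue holomorphically from the upper half-plane to $\Omega_\sigma$. As $h_c\not\equiv0$, the function $(z-b_*)/(z-b_c)$ is the square of a meromorphic function in $\Omega_\sigma$. Thus $b_*=b_c$. The other two limits follow from \eqref{wh} and \eqref{green}.
\end{proof}

Next we express $|\Phi|$ through the potentials. Define $u$ on $\RS_{c_n}$ by
\[
u^{(0)}:=-V^{\tau_{\sigma,c_n}},\qquad u^{(1)}:=u^{(0)}+U_{\sigma,c_n},\qquad u^{(2)}:=u^{(1)}+U_{\mu,c_n}.
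\]
Near either cut, the two branches glued there have a harmonic sum, their difference vanishes on the cut, and the third branch is harmonic. By Schwarz reflection, $u$ is harmonic except at the points over infinity. At these points $Nu-\log|\Phi|$ is bounded, so this difference is constant. Therefore, with $\theta:=\Phi^{(1)}/\Phi^{(0)}$,
\begin{equation}\label{mod}
|\theta|=\exp(NU_{\sigma,c_n}),\qquad \big|\Phi^{(2)}/\Phi^{(1)}\big|\le\exp\big(-Ng_{\Delta_\mu}(\cdot,\infty)\big).
\end{equation}
In particular, $|\theta|\ge1$ on $\Delta_\sigma$ and $|\theta|=1$ on $\Delta_n$. It also follows that $|\Phi^{(0)}(\bar z)|=|\Phi^{(0)}(z)|$, and that
\[
\Phi^{(2)}(z)=\mathrm{const}\cdot\exp\Big(-N\int\log(z-t)\,\dd\tau_{\mu,c_n}(t)\Big)
\]
has constant argument on $\Delta_\sigma$.

\subsection{The Szeg\H{o} function}\label{ssec:S}

\begin{proof}[Proof of Proposition~\ref{prop:S}]
If $b_c=b_\sigma$, put $\beta:=1$. Otherwise put
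\[
\beta(z):=\left(\frac{z-b_c}{z-(a+b_c)/2+w_c(z)}\right)^{1/4},\qquad \beta(\infty)>0.
\]
This function is holomorphic and zero-free in $\overline\CP\setminus\Delta_c$, and $\beta^+\beta^-=\mathrm{const}\cdot\sqrt{b_c-x}$ on $\Delta_c$.

Seek $S$ in the form $(S^{(0)},S^{(1)},S^{(2)})=(E^{(0)}/\beta,\,\beta E^{(1)},\,E^{(2)})$. Then \eqref{Sjump} says that $E$ has the multiplicative jumps $\rho_\sigma w_c^+/(w_\sigma^+\beta^+\beta^-)$ across $\boldsymbol\Delta_{\sigma,c}$ and $w_c/(\rho_\mu\beta)$ across $\boldsymbol\Delta_\mu$. Each jump has a holomorphic logarithm near its interval. Identify $\RS_c$ with $\overline\CP$ and let $\log E$ be the sum of the Cauchy integrals of these logarithms over the two suitably oriented curves. Then $E$ has the required jumps, is continuous up to both sides of each curve, and satisfies $|E|\asymp1$. The product $E^{(0)}E^{(1)}E^{(2)}$ is bounded and has no jumps, so it is a constant, which we scale to $1$.

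The quotient of two functions with the stated properties is bounded and has no jumps on $\RS_c$. It is therefore constant, and its cube is $1$.
\end{proof}

\subsection{A comparison function}

For $\eta>0$ let $\Pi_n$ be the rectangle $\{x+\ic y:\ a\le x\le b_n,\ |y|\le\eta\}$.

\begin{lemma}\label{lem:rect}
If $\eta$ is small enough, then for all large $n$
\[
|\theta(z)|\le\exp\big(-\delta N|\im z|^{3/2}\big)\ \text{ in }\Pi_n,\qquad \re(1+\theta)\ge1/2\ \text{ on }\partial\Pi_n.
\]
\end{lemma}

\begin{proof}
Let $z=x+\ic y\in\Pi_n$ with $y>0$; the lower half is symmetric. Put $\alpha_1:=\arg(z-a)\in(0,\pi/2]$ and $\alpha_2:=\arg(z-b_n)\in[\pi/2,\pi)$. Since $b_n-a\gtrsim1$, one of these angles is within $\mathcal O(\eta)$ of $0$ or $\pi$. Hence $\alpha_2-\alpha_1\ge\pi/2-\mathcal O(\eta)$.

Consider \eqref{h} with $c_n$ in place of $c$. The first term is zero or has argument $\pi-(\alpha_1+\alpha_2)/2\in[\pi/4,3\pi/4]$. The integral has modulus $\asymp1$ and argument $\mathcal O(\eta)$. Thus the second term has modulus $\gtrsim y^{1/2}$ and argument $(\alpha_2-\alpha_1)/2+\mathcal O(\eta)$. For small $\eta$ we obtain
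\[
\arg h_{c_n}(z)\in[\pi/6,5\pi/6],\qquad \im h_{c_n}(z)\gtrsim y^{1/2}.
\]
By \eqref{mod}, $\theta'/\theta=Nh_{c_n}$. Integration along a vertical segment gives
\[
\theta(z)=\theta^+(x)e^{-\xi},\qquad |\arg\xi|\le\pi/3,\qquad \re\xi\gtrsim Ny^{3/2}.
\]
This proves the first claim, and the second claim on the horizontal sides. On the vertical sides $\theta=e^{-\xi}$, because $\Phi^{(0)}=\Phi^{(1)}$ at the branch points $a$ and $b_n$. If $|\im\xi|\le\pi/2$, then $\re\theta\ge0$. Otherwise $|\theta|\le e^{-\pi/(2\sqrt3)}<1/2$.
\end{proof}

Fix such an $\eta$, small enough that $\Delta_\sigma\times[-\eta,\eta]\subset\Omega_\sigma$, and put
\[
d_n(z):=\dist(z,\R\cup\partial\Pi_n).
\]
We now construct a substitute for $1/\Phi^{(1)}$ that has no jump across $\Delta_n$.

\begin{lemma}\label{lem:T}
There is a function $T=T_n$, holomorphic on $\overline\Omega_\sigma$, such that
\[
\big|T\Phi^{(1)}\big|\lesssim1\ \text{ on }\Delta_\sigma\cup\Gamma_\sigma,\qquad \big|T\Phi^{(1)}\big|\gtrsim d_n^{14}\ \text{ in }\Omega_\sigma.
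\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rect}, the principal branch of $\log(1+\theta)$ is H\"older continuous on $\partial\Pi_n$ and has modulus at most $3$ there. Orient $\partial\Pi_n$ counterclockwise and set
\[
L(z):=\frac1{2\pi\ic}\oint_{\partial\Pi_n}\frac{\log(1+\theta(s))}{s-z}\,\dd s,\qquad
T:=\frac{w_n^8\,e^{-L}}{\Phi^{(1)}}\cdot
\begin{cases}
1+\theta & \text{inside }\Pi_n,\\
1 & \text{outside }\Pi_n.
\end{cases}
\]
By the Sokhotski--Plemelj formula, $T$ is continuous across $\partial\Pi_n$. The function $(1+\theta)/\Phi^{(1)}=1/\Phi^{(0)}+1/\Phi^{(1)}$ has no jump across $\Delta_n$, and $w_n^8$ is a polynomial. Hence $T$ is holomorphic on $\overline\Omega_\sigma$.

For $z\in\overline\Omega_\sigma$, the integral of $|s-z|^{-1}$ over each side of $\Pi_n$ is at most $2\log\big(1/\dist(z,\partial\Pi_n)\big)+\mathcal O(1)$. As $4\cdot2\cdot3/(2\pi)<4$, we get
\[
e^{|L(z)|}\lesssim\dist(z,\partial\Pi_n)^{-4}.
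\]
On $\Delta_\sigma\cup\Gamma_\sigma$ we have $\dist(z,\partial\Pi_n)\gtrsim|w_n(z)|^2$, and $|1+\theta|\le2$ in $\Pi_n$. This gives the upper bound. The lower bound follows from $|w_n|\ge d_n$, from $e^{-|L|}\gtrsim d_n^4$, and from $|1+\theta|\ge1-|\theta|\gtrsim d_n^{3/2}$ in $\Pi_n$.
\end{proof}

\subsection{Boundary value problem for Frobenius--Pad\'e approximants}

For each $n$ choose any non-zero solution $(Q,P)$ of \eqref{def} with $f=\widehat\sigma$. Put
\[
R:=Q\widehat\sigma-P,\qquad C(z):=\int\frac{R(x)}{x-z}\,\dd\mu(x).
\]
At infinity $R=\mathcal O(z^m)$, since $n-1\le m$, and $C=\mathcal O(z^{-N-1})$ by \eqref{def}. Therefore the functions
\[
F^{(0)}:=\frac{Q}{\Psi^{(0)}},\qquad F^{(1)}:=\frac{w_cR}{\Psi^{(1)}},\qquad F^{(2)}:=\frac{w_\mu C}{\Psi^{(2)}}
\]
are holomorphic in $\overline\CP\setminus(\Delta_\mu\cup\Delta_\sigma)$, including infinity. Moreover, $F^{(0)}$ is holomorphic off $\Delta_n\cup\Delta_c$ and $F^{(2)}$ is holomorphic off $\Delta_\mu$. We view the three as the branches of one function $F=F_n$ on $\RS_c$.

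Cauchy's formula for $\rho_\nu/(2w_\nu)$ in $\Omega_\nu\setminus\Delta_\nu$ shows that the Cauchy transform of $\nu$ differs from $\rho_\nu/(2w_\nu)$ by a function holomorphic on $\overline\Omega_\nu$. Consequently,
\begin{equation}\label{hol}
R-\frac{\rho_\sigma Q}{2w_\sigma}\ \text{ is holomorphic on }\overline\Omega_\sigma,\qquad
C-\frac{\rho_\mu R}{2w_\mu}\ \text{ is holomorphic on }\overline\Omega_\mu.
\end{equation}
So $w_\sigma R/\rho_\sigma$ is bounded near $\Delta_\sigma$ and its two traces add up to $Q$. Likewise, $w_\mu C/\rho_\mu$ is bounded near $\Delta_\mu$ and its traces add up to $R$. By \eqref{Sjump} and the continuity of $\Phi$ on $\RS_{c_n}$, these two identities read
\begin{equation}\label{cuts}
\begin{cases}
Q=F^{(1)-}\Psi^{(0)+}+F^{(1)+}\Psi^{(0)-} & \text{on }\Delta_n^\circ\cap\Delta_c^\circ,\\[2pt]
w_cR=F^{(2)-}\Psi^{(1)+}+F^{(2)+}\Psi^{(1)-} & \text{on }\Delta_\mu^\circ.
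\end{cases}
\end{equation}
Introduce
\[
\vartheta_\sigma:=\frac{w_\sigma\Psi^{(1)}}{\rho_\sigma w_c\Psi^{(0)}},\qquad
\vartheta_\mu:=\frac{w_c\Psi^{(2)}}{\rho_\mu\Psi^{(1)}}.
\]
By \eqref{Sjump}, $\vartheta_\sigma^\pm=\Psi^{(0)\mp}/\Psi^{(0)\pm}$ and $\vartheta_\mu^\pm=\Psi^{(1)\mp}/\Psi^{(1)\pm}$ on the respective intervals in \eqref{cuts}. Hence \eqref{cuts} is equivalent to
\begin{equation}\label{glue}
\big(F^{(0)}-\vartheta_\sigma F^{(1)}\big)^\pm=F^{(1)\mp},\qquad
\big(F^{(1)}-\vartheta_\mu F^{(2)}\big)^\pm=F^{(2)\mp}
\end{equation}
on these intervals. Proposition~\ref{prop:S} and \eqref{mod} give
\begin{equation}\label{vth}
|z-b_\sigma|^{1/2}|\theta|\lesssim|\vartheta_\sigma|\lesssim|\theta|\ \text{ on }\overline\Omega_\sigma,\qquad
|\vartheta_\mu|\lesssim e^{-Ng_{\Delta_\mu}(\cdot,\infty)}\ \text{ on }\overline\Omega_\mu.
\end{equation}

\subsection{A priori estimates}

Scale the pair $(Q,P)$ so that
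\begin{equation}\label{norm}
\max_{k\in\{0,1,2\}}\ \max_{\Gamma_\mu\cup\Gamma_\sigma}\big|F^{(k)}\big|=1.
\end{equation}

\begin{lemma}\label{lem:apriori}
For $k\in\{0,1,2\}$ we have $|F^{(k)}|\lesssim1$ outside $\Omega_\sigma$ and $|F^{(k)}|\lesssim d_n^{-15}$ in $\Omega_\sigma$. Moreover,
\begin{equation}\label{edge}
\big|F^{(0)}(x_0+\ic y)\big|\lesssim y^{-1/4},\qquad x_0\in\{a,b_c\},\quad 0<y\le\eta.
\end{equation}
\end{lemma}

\begin{proof}
The maximum principle gives $|F^{(k)}|\le1$ outside $\Omega_\mu\cup\Omega_\sigma$, as well as $|F^{(0)}|\le1$ in $\Omega_\mu$ and $|F^{(2)}|\le1$ in $\Omega_\sigma$. By \eqref{glue}, the functions $F^{(1)}-\vartheta_\mu F^{(2)}$ and $F^{(2)}$ form one holomorphic function on the part of sheets $1$ and $2$ that lies over $\Omega_\mu$. The branch points are removable singularities, since this function is bounded near them. By \eqref{vth} and \eqref{norm} it is $\mathcal O(1)$ on the boundary, hence also inside. Thus $F^{(2)}$ and $F^{(1)}$ are $\mathcal O(1)$ in $\Omega_\mu$. It remains to estimate $F^{(0)}$ and $F^{(1)}$ in $\Omega_\sigma$.

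\emph{Step 1: the $L^2$ bound.} Let $Q^*(z):=\overline{Q(\bar z)}$. By \eqref{hol},
\[
\oint_{\Gamma_\sigma}\frac{Q^*R\,\Phi^{(2)}}{\rho_\sigma}\,\dd z
=\oint_{\Gamma_\sigma}\frac{Q^*Q\,\Phi^{(2)}}{2w_\sigma}\,\dd z
=-\int_{\Delta_\sigma}|Q|^2\,\Phi^{(2)}\,\frac{\dd x}{w_\sigma^+}.
\]
On $\Gamma_\sigma$ we have $|Q^*|\lesssim|\Phi^{(0)}|$ and $|R|\lesssim|\Phi^{(1)}|$ by \eqref{norm}. So the first integrand is $\mathcal O(1)$ by \eqref{prod}. The last integrand has constant argument. Therefore
\begin{equation}\label{L2}
\int_{\Delta_\sigma}|Q|^2\,\big|\Phi^{(2)}\big|\,\frac{\dd x}{|w_\sigma|}\lesssim1.
\end{equation}

\emph{Step 2: the function $F^{(0)}$.} The quotient $Q/\Phi^{(0)}=F^{(0)}S^{(0)}$ is holomorphic off $\Delta_n$ and is $\mathcal O(1)$ at infinity. Since $|\theta|=1$ on $\Delta_n$, both of its traces have squared modulus $|Q|^2|\Phi^{(2)}|$. Let $z\in\Omega_\sigma$ and $y:=|\im z|>0$. Cauchy's formula, the Cauchy--Schwarz inequality, and \eqref{L2} give
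\[
\big|F^{(0)}(z)S^{(0)}(z)\big|^2\lesssim1+\int_{\Delta_n}\frac{|w_\sigma(x)|}{|x-z|^2}\,\dd x\lesssim\frac{|w_\sigma(z)|}{y}+\frac1{y^{1/2}},
\]
where we used $|w_\sigma(x)|\lesssim|w_\sigma(z)|+|x-z|^{1/2}$. As $|S^{(0)}|\gtrsim1$, we get $|F^{(0)}|\lesssim d_n^{-1/2}$.

Now let $z=x_0+\ic y$. If $x_0$ is an endpoint of $\Delta_\sigma$, then $|w_\sigma(z)|\lesssim y^{1/2}$. If $x_0=b_c<b_\sigma$, then $|S^{(0)}(z)|^{-2}\lesssim y^{1/2}$. In both cases \eqref{edge} follows.

\emph{Step 3: the function $F^{(1)}$.} On $\Delta_\sigma$ we have $|\theta|\ge1$, so Lemma~\ref{lem:T} gives
\[
|T|^2\lesssim\big|\Phi^{(1)}\big|^{-2}\le\big|\Phi^{(0)}\Phi^{(1)}\big|^{-1}=\big|\Phi^{(2)}\big|.
\]
By \eqref{L2} and the Cauchy--Schwarz inequality, $\int|TQ|\,|\dd\sigma|\lesssim1$. Since $R=Q\widehat\sigma-P$, the function
\[
T(z)R(z)-\int\frac{T(x)Q(x)}{x-z}\,\dd\sigma(x)
\]
is holomorphic on $\overline\Omega_\sigma$. It is $\mathcal O(1)$ on $\Gamma_\sigma$ by Lemma~\ref{lem:T} and \eqref{norm}, hence also in $\Omega_\sigma$. Thus $|TR|\lesssim1/d_n$ in $\Omega_\sigma$. The lower bound in Lemma~\ref{lem:T} now gives $|R/\Phi^{(1)}|\lesssim d_n^{-15}$. Finally, $|w_c/S^{(1)}|\lesssim1$ in $\Omega_\sigma$.
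\end{proof}

The blow-up of these bounds along $\R\cup\partial\Pi_n$ is harmless, because of the following standard observation.

\begin{lemma}\label{lem:mean}
Let $d$ be the distance to a subset of a union of five lines. If $H$ is holomorphic in a disk of radius $r$ centered at $z$ and $|H|\le Md^{-p}$ there, then $|H(z)|\le M'r^{-p}$, where $M'$ depends only on $M$ and $p>0$.
\end{lemma}

\begin{proof}
The function $|H|^{1/(2p)}$ is subharmonic, and the area mean of $d^{-1/2}$ over the disk is at most an absolute constant times $r^{-1/2}$.
\end{proof}

\subsection{Asymptotic analysis}\label{ssec:limit}

Let $\boldsymbol a$ and $\boldsymbol b_c$ be the branch points of $\RS_c$ over $a$ and $b_c$. In a small fixed neighborhood of each point $\z_0\in\RS_c\setminus\{\boldsymbol a,\boldsymbol b_c\}$ we define a function $H_n$ that is holomorphic for large $n$.
\begin{itemize}
\item[(a)] If $\z_0\in\boldsymbol\Delta_\mu$, take $H_n^{(1)}:=F^{(1)}-\vartheta_\mu F^{(2)}$ and $H_n^{(2)}:=F^{(2)}$.
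\item[(b)] If $\z_0\in\boldsymbol\Delta_{\sigma,c}$, take $H_n^{(0)}:=F^{(0)}-\vartheta_\sigma F^{(1)}$ and $H_n^{(1)}:=F^{(1)}$. Choose the neighborhood so that its projection lies in $\Pi_n$ for large $n$.
\item[(c)] If $\z_0=x^{(1)}$ with $b_c<x\le b_\sigma$, take
\[
H_n^{(1)}:=F^{(1)}-\frac{F^{(0)}}{2\vartheta_\sigma}=\frac{w_c}{\Psi^{(1)}}\left(R-\frac{\rho_\sigma Q}{2w_\sigma}\right).
\]
\item[(d)] At all other points take $H_n:=F$.
\end{itemize}
Holomorphy follows from \eqref{glue}, \eqref{hol}, and $b_n\to b_c$.

The multipliers $\vartheta_\mu$ in (a) and $\vartheta_\sigma$ in (b) are uniformly bounded and tend to zero off the real line, by \eqref{vth} and Lemma~\ref{lem:rect}. In (c), Lemma~\ref{lem:h} shows that $\kappa_c=0$ and that $U_{\sigma,c_n}\ge\delta$ near $x$. Hence $|1/\vartheta_\sigma|\lesssim e^{-\delta N}d_n^{-1/2}$ there. Lemmas~\ref{lem:apriori} and~\ref{lem:mean} now show that each sequence $H_n$ is locally uniformly bounded. It also follows that $H_n-F_n\to0$ at every point that does not lie over the real line.

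By Montel's theorem, every subsequence contains a further one along which $F_n$ converges locally uniformly off the real line. By Vitali's theorem, each sequence $H_n$ then converges locally uniformly. The limits agree on overlaps, so they define a holomorphic function $H$ on $\RS_c\setminus\{\boldsymbol a,\boldsymbol b_c\}$. This function inherits \eqref{edge} and the bound $|H|\lesssim d^{-15}$ over $\Omega_\sigma$, where $d:=\lim d_n$.

Let $x_0\in\{a,b_c\}$, and let $\z$ be close to the branch point over $x_0$. Apply Lemma~\ref{lem:mean} to the lift through $\z$ of the disk with center $z$ and radius $|z-x_0|/2$. This gives $|H(\z)|\lesssim|z-x_0|^{-15}$, so the branch point is at worst a pole of $H$. The local coordinate there is $\sqrt{z-x_0}$, so a pole would imply $|H(\z)|\gtrsim|z-x_0|^{-1/2}$. That contradicts \eqref{edge}.

Hence $H$ is holomorphic on the compact surface $\RS_c$ and is constant. The convergence $F_n\to H$ is uniform over $\Gamma_\mu\cup\Gamma_\sigma$ by (d), so $|H|=1$ by \eqref{norm}.

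Since the subsequence was arbitrary, $|F_n^{(0)}(\infty)|\to1$. Since the solutions $(Q,P)$ were also arbitrary, for all large $n$ every non-zero solution of \eqref{def} has $\deg Q=n$. The solutions therefore form a one-dimensional space, and the approximant is unique.

Now divide $(Q,P)$ by $F_n^{(0)}(\infty)$, which is the normalization of Theorem~\ref{thm}. Every subsequential limit then equals $1$, so $H_n\to1$ locally uniformly along the whole sequence. Case (d) gives the first formulas in \eqref{as1} and \eqref{as2}. Case (b) gives $F^{(1)\pm}\to1$ locally uniformly on $\Delta_c^\circ$, which is the second formula in \eqref{as2}. Case (a) gives $F^{(2)\pm}\to1$ uniformly on $\Delta_\mu$. Inserting these two limits into \eqref{cuts} yields the remaining two formulas.

\subsection{The rate in the case $\Delta_{\sigma,c}\cap\partial D_{\sigma,c}^-=\varnothing$}\label{ssec:rate}

Here $\kappa_c>0$, since otherwise $b_c\in\partial D_{\sigma,c}^-$ by Lemma~\ref{lem:h}(ii). Hence $\kappa_{c_n}>0$ and $\Delta_n=\Delta_c=\Delta_\sigma$ for large $n$. By hypothesis, $U_{\sigma,c}\le0$ in a neighborhood of $\Delta_\sigma$. The maximum principle makes this inequality strict off $\Delta_\sigma$.

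Take $\Omega_\sigma$ with closure in this neighborhood and disjoint from $K$. For \eqref{as2}, take $\Omega_\mu$ disjoint from $K$ as well. We keep the normalization $F^{(0)}(\infty)=1$. Section~\ref{ssec:limit} shows that $F$ is uniformly bounded near $\Gamma_\mu\cup\Gamma_\sigma$.

Let $H_n$ be obtained from $F$ by subtracting $\vartheta_\sigma F^{(1)}$ on sheet $0$ over $\Omega_\sigma$, and $\vartheta_\mu F^{(2)}$ on sheet $1$ over $\Omega_\mu$. This function is bounded near the branch points. By \eqref{glue}, it is holomorphic on $\RS_c$ except on the lift of $\Gamma_\sigma$ to sheet $0$ and the lift of $\Gamma_\mu$ to sheet $1$. Its jumps across these two curves are $\vartheta_\sigma F^{(1)}$ and $\vartheta_\mu F^{(2)}$. They are holomorphic and $\mathcal O(e^{-\delta n})$ in fixed neighborhoods of the curves, by \eqref{mod}, \eqref{vth}, and Lemma~\ref{lem:h}(iii).

Identify $\RS_c$ with $\overline\CP$ so that $\infty^{(0)}$ corresponds to $\infty$. Then $H_n-1$ is the sum of the Cauchy integrals of the two jumps. For points close to one of the curves, shift that curve within its neighborhood. This gives
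\[
H_n=1+\mathcal O\big(e^{-\delta n}\big)\quad\text{uniformly on }\RS_c.
\]
But $H_n^{(0)}=F^{(0)}$ outside $\Omega_\sigma$, $H_n^{(1)}=F^{(1)}$ outside $\Omega_\mu$, and $H_n^{(2)}=F^{(2)}$ everywhere. Together with \eqref{cuts}, this gives all five formulas with error $\mathcal O(e^{-\delta n})$, uniformly on $K$, $\Delta_\sigma$, and $\Delta_\mu$; the endpoints are included by continuity. Theorem~\ref{thm} is proved. \qed

\end{document}
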